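\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\ve{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Finitary codings for the Ising and Potts gradients\\ by coupling from the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray and Spinka proved that the gradient of the low-temperature Ising model on $\Z^d$ is a finitary factor of an i.i.d.\ process, with exponential tails for the coding radius. They also proved that the Potts gradient is a finitary factor of i.i.d.\ exactly when the free and wired random-cluster measures agree. We give a short proof of this theorem and of the general result on colored percolation clusters behind it. Their tree of clusters is replaced by coupling from the past for a bounded-range recoloring map. The analysis then reduces to an estimate for one edge at one scale and a union bound.
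\end{abstract}

\section{Introduction}\label{sec:intro}

A random field on $\Z^d$ is a \emph{factor of i.i.d.} if it can be produced from independent, identically distributed labels by a measurable rule that respects the symmetries of the lattice. If each output value is almost surely decided by finitely many labels, the factor is \emph{finitary} and the field is called \emph{ffiid}.

The Ising model separates the two notions. Its plus state is always a factor of i.i.d., by work of Ornstein and Weiss (see~\cite{Adams}), but van den Berg and Steif~\cite{BS} proved that it is ffiid only when the Gibbs measure is unique. Ray and Spinka~\cite{RS} discovered that the obstruction disappears on passing to the \emph{gradient}. For spins in $\Z_q=\Z/q\Z$, this is the field
\[ (\nabla\sigma)_{(u,v)}=\sigma_v-\sigma_u \]
on oriented edges. For the Ising model ($q=2$), it records which neighbors disagree. Our purpose is to give a simpler proof of their theorem. The models are defined in Section~\ref{sec:potts}.

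\begin{thm}[{\cite[Theorem~1.1]{RS}}]\label{thm:main}
Let $d,q\ge2$ be integers.
\begin{enumerate}[(1)]
\item For every $\beta>\beta_c(d)$, the Ising plus state on $\Z^d$ has an ffiid gradient, and the coding radius can be taken to have exponential tails.
\item For every $\beta>0$, a constant-boundary state of the $q$-state Potts model on $\Z^d$ has an ffiid gradient if and only if the corresponding free and wired random-cluster measures are equal.
\end{enumerate}
\end{thm}

We also reprove, with the same hypotheses and conclusions, the general result~\cite[Theorem~2.2]{RS} on which this rests; it is Theorem~\ref{thm:general} below. To our knowledge, the proof in~\cite{RS} is the only earlier one. We use no result of that paper. The results we quote in Section~\ref{sec:potts} are the facts about the random-cluster model that it also takes as input.

\subsection{Outline of proof}

A Potts configuration arises from a random-cluster configuration $\omega$ by coloring the finite clusters uniformly and giving the infinite cluster a fixed color. Harel and Spinka~\cite{HS} determined when $\omega$ is ffiid. The difficulty is in the coloring, since no finite part of $\omega$ shows that a cluster is infinite.

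Ray and Spinka arrange the clusters in a tree rooted at the infinite cluster, and color each cluster relative to its parent. Most of their work goes into this tree. They must show that every line of ancestors reaches the root, bound how far it wanders, and find a finite region of controlled size which determines two such lines up to their meeting point.

We use a dynamics instead. The map $T_r$ recolors each cluster of diameter less than $r$, by adding a uniform increment to the color of the nearest cluster of diameter at least $r$. This preserves the law of the coloring, whichever reference color is used. The map has range $O(r)$ and commutes with a global shift of the colors, so it acts locally on gradients. When $r$ is large, the two ends of a given edge very likely refer to the same cluster, and a short open path confirms this. The reference color then cancels, and the new gradient on that edge does not depend on the old coloring.

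Now apply $T_{r_n},\dots,T_{r_1}$ in this order, where $r_1<r_2<\cdots$ grow quickly. With high probability, the first map erases the old gradient throughout the region that the remaining maps can see from a given edge. Coupling from the past therefore gives a finitary coding, and stationarity identifies its law. No cluster has to be followed from one scale to the next: the scales meet only in the union bound~\eqref{eq:radius}. For the Ising model, we obtain the required tail estimates by nesting good boxes, which replaces the stochastic domination and Peierls arguments of~\cite{RS}.

Two ideas are kept from~\cite{RS}: coloring a cluster relative to a larger one nearby, and using uniqueness of the infinite cluster to confirm connections in a finite region. The reduction of Theorem~\ref{thm:main} to the general result is also theirs. Uniform recoloring of clusters is one half of the Swendsen--Wang update~\cite{SW}. Coupling from the past is due to Propp and Wilson~\cite{PW}. It was applied to finitary codings in~\cite{BS}, and with updates on blocks of growing size by Spinka~\cite{Spinka}.

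\subsection{Coding definitions}\label{sec:defs}

Let $G=(V,E)$ be an infinite connected transitive graph of finite degree $D$. Distances and diameters are measured in $G$ unless stated otherwise. We write $B_r(u)$ for the ball of radius $r$ about $u$, and say that an edge is in a set if both its endpoints are. The ball $B_r(u)$ has at most $D^{r+1}$ vertices and $D^{r+2}$ oriented edges.

Fields may be indexed by vertices or by edges. A \emph{coding} from one field to another is a measurable map that commutes with all automorphisms of $G$ and carries the law of the first field to that of the second. Its \emph{radius} $R$ at a vertex $u$, or at an edge $(u,v)$, is the least $r$ such that no change of the input outside $B_r(u)$ can alter the output there. The coding is \emph{finitary} if all its radii are almost surely finite. It has \emph{exponential tails} if they all satisfy $\P(R>r)\le Ce^{-cr}$. Here and below, $C$ and $c$ are positive constants that may change from one use to the next. A field is \emph{ffiid} if it has a finitary coding from an i.i.d.\ field on $V$.\footnote{An i.i.d.\ field on $E$ may be used as well, since it has a coding of bounded radius from one on $V$. Give each vertex a uniform label in $[0,1]$ and $D$ independent copies of the edge variable. An edge $\{u,v\}$ on which $u$ has the larger label takes the $j$-th copy at $u$, where $j$ is the rank of the label of $v$ among the neighbors of $u$.}

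A composition of finitary codings is finitary, and exponential tails are preserved too. Indeed, for $0<\delta\le1$, the composite radius at $u$ exceeds $2m$ only if the outer radius exceeds $\delta m$ or some inner radius in $B_{\delta m}(u)$ exceeds $m$. For small $\delta$, a union bound makes this exponentially unlikely in $m$.

\paragraph{Organization.}
Section~\ref{sec:general} constructs the coding for a general percolation process and quotes no outside results. Section~\ref{sec:potts} deduces Theorem~\ref{thm:main}.

\section{A general result}\label{sec:general}

Fix $q\ge2$. For $\omega\in\{0,1\}^E$, let $C_x$ be the open cluster of $x$, and let $\Sigma(\omega)$ be the set of $\tau\in\Z_q^V$ that are constant on each cluster. The \emph{random coloring} of $\omega$ is the element $\sigma$ of $\Sigma(\omega)$ which, given $\omega$, takes independent uniform values on the finite clusters and the value $0$ on infinite clusters. Using another fixed value on infinite clusters would not change the law of $\nabla\sigma$.

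\subsection{A bounded-range recoloring map}

Fix an integer $r\ge1$ and any $\omega\in\{0,1\}^E$. Call a cluster, and each of its vertices, \emph{small} if the cluster has diameter less than $r$, and \emph{large} otherwise. Define the set $A(x)$ of \emph{anchors} of a vertex $x$ as follows.
\begin{itemize}
\item If $x$ is large, then $A(x)=\{x\}$.
\item If $x$ is small, consider the large vertices within distance $r$ of $C_x$, and let $A(x)$ consist of those closest to $C_x$. This set may be empty.
\end{itemize}
For $\tau\in\Sigma(\omega)$, let $b_x(\tau)$ be the value of $\tau$ on $A(x)$ if $\tau$ takes exactly one value there, and let $b_x(\tau)=\tau_x$ otherwise. Given a \emph{noise} $y\in\Z_q^V$, set
\[ (T_r\tau)_x=b_x(\tau)+\eta_x,\qquad\text{where}\quad
\eta_x=\begin{cases}\sum_{z\in C_x}y_z&\text{if $x$ is small},\\ 0&\text{if $x$ is large}.\end{cases} \]
Both terms are constant on clusters, so $T_r$ maps $\Sigma(\omega)$ to itself.

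Call an oriented edge $(u,v)$ \emph{$r$-settled} if $A(u)$ and $A(v)$ are nonempty and any two vertices of $A(u)\cup A(v)$ are joined by an open path in $B_{3r}(u)$.

\begin{lemma}\label{lem:map}
Let $e=(u,v)$ be an oriented edge.
\begin{enumerate}[(a)]
\item If $\sigma$ is the random coloring of $\omega$, and $y$ is i.i.d.\ uniform and independent of $(\omega,\sigma)$, then $(\omega,T_r\sigma)$ has the same law as $(\omega,\sigma)$.
\item The restrictions of $\omega$, $y$ and $\nabla\tau$ to $B_{3r}(u)$ determine $(\nabla T_r\tau)_e$. The restriction of $\omega$ to this ball determines whether $e$ is $r$-settled.
\item If $e$ is $r$-settled, then $(\nabla T_r\tau)_e$ is the same for all $\tau\in\Sigma(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Large clusters, which include the infinite ones, keep their colors. Given $(\omega,\sigma)$, the values of $\eta$ on the small clusters are independent and uniform. Hence so are the new colors of these clusters.

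(b) The edges in $B_r(z)$ reveal whether $z$ is small, and if it is, they reveal $C_z\subset B_{r-1}(z)$. Every candidate for an anchor of $x$ lies in $B_{2r-1}(x)$. So $A(x)$ is determined by $\omega$ in $B_{3r-1}(x)$, and $(T_r\tau)_x$ by $\omega$, $y$ and $\tau$ in that ball. For $x\in\{u,v\}$, that ball lies in $B_{3r}(u)$. Finally, $\nabla\tau$ on $B_{3r}(u)$ determines $\tau$ there up to an additive constant, and adding a constant to $\tau$ adds the same constant to $T_r\tau$.

(c) All anchors of $u$ and $v$ lie in one cluster, so $b_u(\tau)=b_v(\tau)$ and $(\nabla T_r\tau)_e=\eta_v-\eta_u$.
\end{proof}

Now let $\omega$ be random, with almost surely exactly one infinite cluster $C_\infty$. Let $L_{u,r}$ be the least $\ell\ge r$ such that any two vertices of $C_\infty\cap B_r(u)$ are joined by an open path in $B_\ell(u)$. It is finite because $C_\infty$ is connected. The hypothesis for exponential tails is that of~\cite{RS}: for some $a,C,c>0$,
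\begin{equation}\label{eq:tails}
\P(r\le\diam C_u<\infty)+\P(\dist(C_u,C_\infty)\ge r)+\P(L_{u,r}\ge ar)\le Ce^{-cr}
\end{equation}
for all $u\in V$ and $r\ge1$. Write $\ve_e(r)$ for the probability that $e$ is not $r$-settled.

\begin{lemma}\label{lem:settled}
For each oriented edge $e$, we have $\ve_e(r)\to0$ as $r\to\infty$. Under~\eqref{eq:tails}, the decay is exponential, uniformly in $e$.
\end{lemma}

\begin{proof}
Let $e=(u,v)$ and $1\le s\le r$, and suppose that
\begin{enumerate}[(i)]
\item each of $C_u$ and $C_v$ is either infinite, or has both its diameter and its distance to $C_\infty$ less than~$s$;
\item every finite cluster meeting $B_{2s}(u)$ has diameter less than $r$;
\item $L_{u,2s}\le r$.
\end{enumerate}
By (i), the sets $A(u)$ and $A(v)$ are nonempty and lie in $B_{2s}(u)$. By (ii), they lie in $C_\infty$. By (iii), $e$ is therefore $r$-settled.

Almost surely, (i) holds for some $s$, and for this $s$ both (ii) and (iii) hold for all large $r$. This proves the first claim. Under~\eqref{eq:tails}, provided that $2as\le r$, a union bound gives
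\[ \ve_e(r)\le 2Ce^{-cs}+D^{2s+1}Ce^{-cr}+Ce^{-2cs}. \]
Taking $s=\lfloor\delta r\rfloor$ for a small fixed $\delta>0$ proves the second claim.
\end{proof}

\subsection{The gradient as a finitary factor}

\begin{thm}[{\cite[Theorem~2.2]{RS}}]\label{thm:general}
Let $\omega$ be a random element of $\{0,1\}^E$ with almost surely exactly one infinite cluster, and let $\sigma$ be its random coloring. There is a finitary coding from $(\omega,Y)$ to $\nabla\sigma$, where $Y$ is an i.i.d.\ field independent of $\omega$. Under~\eqref{eq:tails}, there is one with exponential tails.

Consequently, $\nabla\sigma$ is ffiid whenever $\omega$ is. Under~\eqref{eq:tails}, it is ffiid with exponential tails whenever $\omega$ is.
\end{thm}

\begin{proof}
Let $Y=(Y^n_x)_{x\in V,\,n\ge1}$ consist of independent uniform elements of $\Z_q$, independent of $(\omega,\sigma)$. Let $r_1,r_2,\dots$ be positive integers with $r_n\ge2r_{n-1}$, to be chosen below. Run $T_{r_n}$ with the noise $Y^n$, and put
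\[ S_n=T_{r_1}\circ\cdots\circ T_{r_n},\qquad X_e=\lim_{n\to\infty}(\nabla S_n\zero)_e. \]
Here $\zero$ is the all-zero coloring, and we set $X_e=0$ if the limit does not exist. The map $(\omega,Y)\mapsto X$ is defined on all inputs, is measurable, and commutes with automorphisms.

\smallskip\noindent\emph{The radius.}
Fix $e=(u,v)$. Since $3(r_1+\dots+r_n)\le6r_n$, iterating Lemma~\ref{lem:map}(b) shows that
\begin{equation}\label{eq:local}
(\nabla S_n\tau)_e\text{ is determined by $\omega$, $Y$ and $\nabla\tau$ in }B_{6r_n}(u).
\end{equation}
For $n\ge2$, let $\cE_n(u)$ be the event that every oriented edge in $B_{6r_{n-1}}(u)$ is $r_n$-settled. On this event, the restriction of $\nabla T_{r_n}\tau$ to that ball does not depend on $\tau$, by Lemma~\ref{lem:map}(c). By~\eqref{eq:local} for $n-1$, neither does $(\nabla S_n\tau)_e=(\nabla S_{n-1}T_{r_n}\tau)_e$. Each $S_N\zero$ with $N\ge n$ has the form $S_n\tau$ with $\tau\in\Sigma(\omega)$, so
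\begin{equation}\label{eq:coalesce}
\text{on }\cE_n(u),\qquad X_e=(\nabla S_n\tau)_e\quad\text{for all }\tau\in\Sigma(\omega).
\end{equation}
Both the event $\cE_n(u)$ and the value $(\nabla S_n\zero)_e$ are determined by $(\omega,Y)$ in $B_{6r_n}(u)$, the former because $6r_{n-1}+3r_n\le6r_n$. Hence the radius $R_e$ at $e$ satisfies
\begin{equation}\label{eq:radius}
\P(R_e>6r_n)\le\P(\cE_n(u)^c)\le\sum_{f\text{ in }B_{6r_{n-1}}(u)}\ve_f(r_n).
\end{equation}

\smallskip\noindent\emph{The scales.}
Fix a vertex $o$. Given $r_{n-1}$, Lemma~\ref{lem:settled} lets us choose $r_n$ so that the sum of $\ve_f(r_n)$ over $f$ in $B_{7r_{n-1}}(o)$ is at most $1/n$. Then the right side of~\eqref{eq:radius} tends to $0$ for every $u$, and all radii are almost surely finite.

Under~\eqref{eq:tails}, take instead $r_n=M^n$ for a large integer $M$. The right side of~\eqref{eq:radius} is then at most
\[ D^{6r_n/M+2}\,Ce^{-cr_n}\le CD^2e^{-cr_n/2}. \]
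As the ratio of consecutive scales is constant, $R_e$ has exponential tails.

\smallskip\noindent\emph{The law.}
By Lemma~\ref{lem:map}(a), $\nabla S_n\sigma$ has the law of $\nabla\sigma$ for every $n$. By~\eqref{eq:coalesce} and~\eqref{eq:radius}, it agrees with $X$ on any given finite set of edges with probability tending to $1$. So $X$ has the law of $\nabla\sigma$.

The last two assertions of the theorem follow by composing codings, as in Section~\ref{sec:defs}.
\end{proof}

\begin{remark}
The codings for the beach and six-vertex models in~\cite{RS} use the tree of clusters only through Theorem~\ref{thm:general}, so the proof above replaces it there as well. The tree has one feature that we do not reproduce and that none of these theorems needs: it is a single map for all laws of $\omega$, whereas our scales depend on the law.
\end{remark}

\section{The Ising and Potts models}\label{sec:potts}

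Let $G=\Z^d$, and write $\Lambda_k(x)=x+\{-k,\dots,k\}^d$ and $\Lambda_k=\Lambda_k(0)$. Consider the configurations in $\Z_q^{\Z^d}$ that vanish outside $\Lambda_k$, and weight each by a factor $e^\beta$ for every edge that meets $\Lambda_k$ and has equal spins at its ends. As $k\to\infty$, the resulting probability measures converge to the Potts state $\mu$ with constant boundary condition $0$. The other constant-boundary states are obtained from $\mu$ by adding a constant to all spins, so they have the same gradient. For $q=2$, identifying $0$ with $+$ makes $\mu$ the Ising plus state.

Set $p=1-e^{-\beta}$. The random-cluster measures on the edges in $\Lambda_k$ give a configuration the weight
\[ p^{\#\text{open edges}}(1-p)^{\#\text{closed edges}}q^{\#\text{clusters}}. \]
The free measure $\phi^0_{\Lambda_k}$ counts all clusters separately, and the wired measure $\phi^1_{\Lambda_k}$ counts those touching the boundary as one. Their limits as $k\to\infty$ are denoted by $\phi^0$ and $\phi^1$. We use the following published facts.

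\begin{itemize}
\item[(F1)] \emph{The Edwards--Sokal coupling}~\cite[Theorem~4.91]{Grimmett}. The random coloring of $\omega\sim\phi^1$ has law $\mu$. Conversely, given $\sigma\sim\mu$, open each edge on which $\nabla\sigma=0$ independently with probability $p$, and close all other edges. The result has law $\phi^1$.

\item[(F2)] \emph{The Burton--Keane theorem}~\cite[Theorem~5.99]{Grimmett}. Under $\phi^1$, the number of infinite clusters is either almost surely $0$ or almost surely $1$.

\item[(F3)] \emph{Coding of the random-cluster model}~\cite[Theorems~1.1, 1.2 and~2.1]{HS}. The measure $\phi^1$ is ffiid if and only if $\phi^0=\phi^1$. It is ffiid with exponential tails if, for an edge $e$ at the origin,
\begin{equation}\label{eq:mixing}
\phi^1_{\Lambda_k}(\omega_e=1)-\phi^0_{\Lambda_k}(\omega_e=1)\le Ce^{-ck}\qquad\text{for all }k\ge1.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
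Suppose that $\phi^0=\phi^1$. Then $\omega\sim\phi^1$ is ffiid by (F3), and its random coloring $\sigma$ has law $\mu$ by (F1). If all clusters are almost surely finite, then $x\mapsto\sum_{z\in C_x}Y_z$, with $Y$ i.i.d.\ uniform in $\Z_q$, is a finitary coding of $\sigma$ itself from $(\omega,Y)$. Otherwise Theorem~\ref{thm:general} applies, by (F2). In both cases $\nabla\sigma$ is ffiid.

Conversely, if $\nabla\sigma$ is ffiid, then so is $\phi^1$ by the second half of (F1). Hence $\phi^0=\phi^1$ by (F3).
\end{proof}

Now let $q=2$ and $\beta>\beta_c(d)$, so that $p$ exceeds the percolation threshold $p_c$ of the random-cluster model. Call the box $\Lambda_k(x)$ \emph{good} if the restriction of $\omega$ to it has a component $K_k(x)$ touching all $2d$ faces, and every other component has $\ell^\infty$-diameter less than $k$. We need one more known fact.

\begin{itemize}
\item[(F4)] \emph{The supercritical FK-Ising model.} For $q=2$ and $p>p_c$, the bound~\eqref{eq:mixing} holds, and
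\begin{equation}\label{eq:good}
\phi^1(\Lambda_k(x)\text{ is not good})\le Ce^{-ck}\qquad\text{for all $x$ and all }k\ge1.
\end{equation}
\end{itemize}

For $d\ge3$, the bound~\eqref{eq:mixing} is due to Duminil-Copin, Goswami and Raoufi; apply~\cite[Corollary~1.4]{DGR} to the events that a layer of edges around the box is all open or all closed. The bound~\eqref{eq:good} is due to Pisztora~\cite{Pisztora} and Bodineau~\cite{Bodineau}; see~\cite[(3.1)]{DGR}.

For $d=2$, both are standard consequences of duality. The dual model is subcritical, so its connection probabilities decay exponentially, even with wired boundary conditions~\cite[Theorem~1.2]{DRT}. The usual monotone coupling of boundary conditions then gives~\eqref{eq:mixing}. For~\eqref{eq:good}, suppose that no dual-open path of $\ell^\infty$-diameter at least $k$ meets the box. Then all $2k\times k$ and $k\times2k$ rectangles in the box have open crossings in the long direction. These crossings lie in one component, and any component of $\ell^\infty$-diameter at least $k$ meets one of them.

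\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By (F2)--(F4), $\omega\sim\phi^1$ has a unique infinite cluster and is ffiid with exponential tails. By (F1) and Theorem~\ref{thm:general}, it remains to check~\eqref{eq:tails}, and by translation invariance we may take $u=0$.

By~\eqref{eq:good}, outside an event of probability at most $Ce^{-ck}$, all the boxes $\Lambda_k(x)$ with $x\in\Lambda_k$ and all the boxes $\Lambda_{2k},\Lambda_{4k},\Lambda_{8k},\dots$ are good. Assume that they are. The component $K_m(x)$ of a good box has $\ell^\infty$-diameter $2m$, so
\[ K_k(x)\subset K_{2k}(0)\subset K_{4k}(0)\subset\dots\subset C_\infty\qquad\text{for all }x\in\Lambda_k. \]
In particular, $\dist(C_0,C_\infty)\le dk$. If $x\in\Lambda_k$ and $C_x\not\subset\Lambda_k(x)$, then an open path joins $x$ to the boundary of $\Lambda_k(x)$, and so $x\in K_k(x)$. Applied to $x=0$, this shows that $C_0$ is either infinite or of diameter at most $2dk$. Applied to $x\in C_\infty\cap\Lambda_k$, it shows that all these vertices lie in $K_{2k}(0)$, whence $L_{0,k}\le2dk$. Thus~\eqref{eq:tails} holds with $a=2d+1$.
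\end{proof}

\end{document}
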